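# Superspace Vandermondes and the $q$-Pascal rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhoades and Wilson proved that the partial derivatives of a superspace Vandermonde span a graded $\mathfrak S_n$-module with Frobenius image $\Delta'_{e_{k-1}}e_n|_{t=0}$. We give a short proof starting from the definitions. An induction on the number of variables finds the annihilator of the Vandermonde. This gives a short exact sequence, and the resulting recursion for characters is the $q$-Pascal rule. We assume nothing about generalized coinvariant rings and no case of the Delta Conjecture. The graded character of the Haglund–Rhoades–Shimozono ring, an input to the original proof, is obtained as a corollary.

## 1. Introduction

In this paper we give a short proof of the main theorem of Rhoades and Wilson [RW] on Vandermondes in superspace. The argument consists of

- a description of the annihilator of the Vandermonde, found by comparing leading coefficients in one variable (Proposition 3.2),
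- a short exact sequence which follows at once (Proposition 3.3), and
- an application of the $q$-Pascal rule (Theorem 3.5).

Let $\mathbb Q[\mathbf x_n]=\mathbb Q[x_1,\dots,x_n]$. *Superspace* is the tensor product of $\mathbb Q[\mathbf x_n]$ with the exterior algebra on $\theta_1,\dots,\theta_n$. We grade it by $x$-degree and let $\mathfrak S_n$ permute both sets of variables simultaneously. Polynomials act on superspace by differentiation:
$$f\odot g:=f(\partial/\partial x_1,\dots,\partial/\partial x_n)\,g .$$

**Definition 1.1** ([RW]). Let $0\le k\le n$ and $s\ge1$, and write $r=n-k$. The *superspace Vandermonde* $\delta_{n,k,s}$ and its space of derivatives are
$$\delta_{n,k,s}:=\sum_{w\in\mathfrak S_n}\operatorname{sign}(w)\,w\cdot\big(x_1^{s-1}\cdots x_r^{s-1}\,x_{r+1}^{k-1}x_{r+2}^{k-2}\cdots x_n^{0}\,\theta_1\cdots\theta_r\big),\qquad V_{n,k,s}:=\mathbb Q[\mathbf x_n]\odot\delta_{n,k,s}.$$

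In [RW] these are called $\Delta_n(\mathbf a)$ and $V_n(\mathbf a)$, where $\mathbf a=(s-1,\dots,s-1)$ has length $r$. Since $\delta_{n,k,s}$ is homogeneous and alternating, $V_{n,k,s}$ is a graded $\mathfrak S_n$-module.

**Example 1.2.** We have $\delta_{3,2,2}=(x_2-x_3)x_1\theta_1-(x_1-x_3)x_2\theta_2+(x_1-x_2)x_3\theta_3$.

The theorem in question [RW, Thm. 3.6] states that
$$\operatorname{grFrob}(V_{n,k,k};q)=\Delta'_{e_{k-1}}e_n\big|_{t=0}\qquad(1\le k\le n).\tag{1.1}$$
The right-hand side, also denoted $C_{n,k}(\mathbf x;q)$ in [RW], is the $t=0$ specialization of the symmetric function in the Delta Conjecture of Haglund, Remmel, and Wilson [HRW].

Rhoades and Wilson prove (1.1) by identifying $V_{n,k,k}$, up to a twist, with the ring $R_{n,k}$ of Haglund, Rhoades, and Shimozono [HRS]. In addition to a linear independence argument, they use

- the dimension of $R_{n,k}$ and its substaircase basis, found in [HRS] using Demazure characters, Gröbner theory, and orbit harmonics,
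- the graded character of $R_{n,k}$, found in [HRS] using skewing operators and statistics on ordered set partitions, and
- the Delta Conjecture at $t=0$, proved in [GHRY] and [HRS2] using Hall–Littlewood expansions and basic hypergeometric identities.

Later work reproves parts of this in greater generality. Griffin [G] avoids Gröbner bases, Rhoades, Yu, and Zhao [RYZ] describe the harmonic spaces of Griffin's rings, and Rhoades and Wilson [RW2] avoid orbit harmonics. To reach (1.1) through these papers one still enumerates a basis, obtains a combinatorial formula by skewing, and then matches that formula with the delta operator. We need none of these three steps. Our only inputs from Macdonald theory are the classical facts (M1)–(M3) below.

Several of our ingredients have precedents.

- The filtration by powers of $x_n$ in Proposition 3.2, with the congruences used there, goes back to Tanisaki [T] and Garsia–Procesi [GP]. Griffin [G] adapted it to the present ideals. Leading terms of derivatives of Vandermonde products are used in [BG, RYZ, RW2]. We run these two ideas in a single induction, so that nothing has to be counted.
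- The quotient ring form of our exact sequence is in [HRS, Sec. 6]. There it is proved after bases are known, and it reduces the case $k<s$ to the case $k=s$. We run it in the opposite direction, starting from the trivial case $k=0$. Zhu [Z] has recently inverted a recursion of this kind for a different family of rings.
- Lemma 3.4 is a known specialization of the Cauchy identity, used in essentially this form in [GHRY].

**Section 2** fixes notation and states the facts that we quote. **Section 3** contains the proof. **Section 4** mentions two cases that the method does not reach.

## 2. Background

### 2.1. Combinatorics

We write $[n]=\{1,\dots,n\}$, $[s]_q=1+q+\cdots+q^{s-1}$, and $(u;q)_m=(1-u)(1-uq)\cdots(1-uq^{m-1})$. For $a,b\ge0$, let ${a\brack b}_q$ be the $q$-binomial coefficient, which is zero when $b>a$. We use the standard identities
$$\frac{(q^s;q)_m}{(q;q)_m}={m+s-1\brack s-1}_q,\qquad e_{k-1}(q,q^2,\dots,q^{m-1})=q^{\binom k2}{m-1\brack k-1}_q\qquad(k,m,s\ge1)\tag{2.1}$$
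and the *$q$-Pascal rule*
$${a\brack b}_q-{a-1\brack b-1}_q=q^b{a-1\brack b}_q\qquad(a,b\ge1).\tag{2.2}$$

### 2.2. Representation theory

Let $e_d$, $p_\lambda$, and $s_\lambda$ be the elementary, power sum, and Schur symmetric functions in an alphabet $X$. Square brackets denote plethystic substitution. The *graded Frobenius image* of a graded $\mathfrak S_n$-module $V=\bigoplus_d V_d$ is
$$\operatorname{grFrob}(V;q)=\frac1{n!}\sum_{w\in\mathfrak S_n}\Big(\sum_d q^d\operatorname{tr}(w\mid V_d)\Big)\,p_{\lambda(w)},$$
where $\lambda(w)$ is the cycle type of $w$. The sign representation has image $e_n=\frac1{n!}\sum_w\operatorname{sign}(w)p_{\lambda(w)}$.

Let $\widetilde H_\mu=\widetilde H_\mu(X;q,t)$ be the modified Macdonald polynomial. Give the cell $c$ in row $i$ and column $j$ of $\mu$ the weight $z_c=q^{j-1}t^{i-1}$. The operator $\Delta'_{e_{k-1}}$ is $\mathbb Q(q,t)$-linear and multiplies $\widetilde H_\mu$ by $e_{k-1}(z_c:c\in\mu,\ c\ne(1,1))$. Set
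$$w_\mu(q,t)=\prod_{c\in\mu}\big(q^{a(c)}-t^{l(c)+1}\big)\big(t^{l(c)}-q^{a(c)+1}\big),$$
where $a(c)$ and $l(c)$ are the arm and leg lengths of $c$. No factor vanishes at $t=0$.

We quote the following facts from [M, Ch. VI]. For the present notation see [H, Ch. 2] or [GHRY, Sec. 2].

**(M1)** The coefficients of $\widetilde H_\mu$ in the basis $\{p_\lambda\}$ have no pole at $t=0$.

**(M2)** We have the Cauchy identity $\displaystyle e_n\Big[\frac{XY}{(1-q)(1-t)}\Big]=\sum_{\mu\vdash n}\frac{\widetilde H_\mu[X]\,\widetilde H_\mu[Y]}{w_\mu}$.

**(M3)** We have the evaluation $\widetilde H_\mu[1-u]=\prod_{c\in\mu}(1-uz_c)$.

## 3. From Vandermondes to delta operators

### 3.1. Differentiating by elementary symmetric polynomials

In Sections 3.1–3.3, $e_d$ means $e_d(x_1,\dots,x_n)$, with $e_0=1$ and $e_d=0$ unless $0\le d\le n$. For $S\subseteq[n]$, let $e_d(S)$ be the elementary symmetric polynomial in $\{x_i:i\in S\}$, and put
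$$\Delta(S):=\prod_{\substack{i,j\in S\\ i<j}}(x_i-x_j),\qquad v_{S,s}:=\Delta(S)\prod_{i\in[n]-S}x_i^{s-1}.$$

Group the permutations in Definition 1.1 according to the set $S=w(\{r+1,\dots,n\})$. Antisymmetrizing the last $k$ positions gives a Vandermonde product. Antisymmetrizing the first $r$ positions gives a factor $r!$, because the $\theta_i$ anticommute. Hence
$$\delta_{n,k,s}=r!\sum_{|S|=k}\pm\, v_{S,s}\prod_{i\in[n]-S}\theta_i,\tag{3.1}$$
where the $\theta_i$ are in increasing order and the signs do not depend on $s$. In particular, $\delta_{n,k,s}$ is nonzero of degree $\binom k2+(n-k)(s-1)$.

**Lemma 3.1.** *Let $S\subseteq[n]$ have size $k$. Then $e_d\odot v_{S,s}=0$ for $d>n-k$. If $s\ge2$, then*
$$e_{n-k}\odot v_{S,s}=(s-1)^{n-k}\,v_{S,s-1}.$$

*Proof.* Write $e_d=\sum_j e_j(S)\,e_{d-j}([n]-S)$. For $j>0$, the polynomial $e_j(S)\odot\Delta(S)$ is alternating in the variables indexed by $S$, so it is divisible by $\Delta(S)$. It has smaller degree than $\Delta(S)$, so it is zero. Therefore $e_d$ acts on $v_{S,s}$ as $e_d([n]-S)$ does. This last polynomial is $0$ when $d>n-k$ and is $\prod_{i\notin S}x_i$ when $d=n-k$. $\square$

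### 3.2. The annihilator

For $n\ge0$, $s\ge1$, and $0\le k\le s$, define two ideals of $\mathbb Q[\mathbf x_n]$:
$$\begin{aligned}
I_{n,k,s}&:=\langle x_1^s,\dots,x_n^s\rangle+\langle e_d: d>n-k\rangle,\\
J_{n,k,s}&:=\{f: f\odot v_{S,s}=0\text{ for all }S\subseteq[n]\text{ with }|S|=k\}.
\end{aligned}$$
The first was introduced in [HRS]. When $k\le n$, Equation (3.1) shows that the second is the annihilator of $\delta_{n,k,s}$. When $k>n$, both are the unit ideal.

**Proposition 3.2.** *We have $J_{n,k,s}=I_{n,k,s}$.*

*Proof.* Call these ideals $J$ and $I$. Since $k\le s$, every exponent in $v_{S,s}$ is less than $s$. Together with Lemma 3.1, this gives $I\subseteq J$.

For the reverse containment we induct on $n$. The case $k>n$ was noted above, and both ideals are zero when $n=k=0$. So assume $n\ge1$ and $k\le n$. Write $y=x_n$, and let $e'_d$ and $v'_{T,s}$ be the analogues of $e_d$ and $v_{T,s}$ in $\mathbb Q[\mathbf x_{n-1}]$. From $e_{d+1}=e'_{d+1}+ye'_d$ we get
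$$ye'_d\equiv-e'_{d+1}\pmod I\qquad\text{for all }d\ge n-k.\tag{3.2}$$
Since $y^s\in I$, it suffices to apply the following claim for $j=0,1,\dots,s-1$ in turn.

**Claim:** *Let $0\le j<s$. If $f\in J$ lies in $I+\langle y^j\rangle$, then $f$ lies in $I+\langle y^{j+1}\rangle$.*

After subtracting an element of $I\subseteq J$, we may assume that
$$f=y^jg+y^{j+1}h,\qquad g\in\mathbb Q[\mathbf x_{n-1}],\quad h\in\mathbb Q[\mathbf x_n].$$
Suppose that $|S|=k$ and that $v_{S,s}$, as a polynomial in $y$, has degree $D\ge j$ and leading coefficient $c$. The coefficient of $y^{D-j}$ in $f\odot v_{S,s}=0$ is $\frac{D!}{(D-j)!}\,g\odot c$. Thus
$$g\odot c=0.\tag{3.3}$$

*Case 1: $j<k$.* Take $S=T\cup\{n\}$, where $T\subseteq[n-1]$ is any set of size $k-1$. Then $D=k-1$ and $c=\pm v'_{T,s}$. By (3.3) and induction,
$$g\in J_{n-1,k-1,s}=\langle x_1^s,\dots,x_{n-1}^s\rangle+\langle e'_d:d>n-k\rangle.$$
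By (3.2), each of these generators lies in $I+\langle y\rangle$. So $y^jg\in I+\langle y^{j+1}\rangle$.

*Case 2: $j\ge k$.* Take any $S\subseteq[n-1]$ of size $k$. Then $D=s-1$ and $c=v'_{S,s}$. By (3.3) and induction,
$$g\in J_{n-1,k,s}=\langle x_1^s,\dots,x_{n-1}^s\rangle+\langle e'_d:d\ge n-k\rangle.$$
(If $k=n$, there is no such $S$ and this is the unit ideal.) For $d\ge n-k$, applying (3.2) $k$ times gives $y^ke'_d\equiv\pm e'_{d+k}\pmod I$, and $e'_{d+k}=0$ because $d+k\ge n$. So $y^jg\in I$.

This proves the Claim and the proposition. $\square$

### 3.3. A short exact sequence

From now on we fix $n\ge1$ and write $G_{k,s}:=\operatorname{grFrob}(V_{n,k,s};q)$.

**Proposition 3.3.** *Let $s\ge2$ and $0\le k<\min(n,s)$. There is an exact sequence of $\mathfrak S_n$-modules*
$$0\longrightarrow V_{n,k,s-1}\longrightarrow V_{n,k,s}\overset{\pi}{\longrightarrow}V_{n,k+1,s}\longrightarrow0$$
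*in which the first map is an inclusion and $\pi$ lowers degree by $s-k-1$. Consequently,*
$$q^{\,s-k-1}\,G_{k+1,s}=G_{k,s}-G_{k,s-1}.\tag{3.4}$$

*Proof.* By Proposition 3.2, the annihilators of $\delta_{n,k,s}$ and $\delta_{n,k+1,s}$ are $I_{n,k,s}$ and $I_{n,k,s}+\langle e_{n-k}\rangle$. The rule
$$\pi(f\odot\delta_{n,k,s}):=f\odot\delta_{n,k+1,s}$$
therefore defines a surjection with kernel $\mathbb Q[\mathbf x_n]\odot(e_{n-k}\odot\delta_{n,k,s})$. By Lemma 3.1 and (3.1), we have $e_{n-k}\odot\delta_{n,k,s}=(s-1)^{n-k}\delta_{n,k,s-1}$, so this kernel is $V_{n,k,s-1}$.

Both Vandermondes satisfy $w\cdot(f\odot\delta)=\operatorname{sign}(w)\,(w\cdot f)\odot\delta$, so $\pi$ is equivariant. Their degrees differ by $s-k-1$. $\square$

### 3.4. The graded Frobenius image

We solve the recursion (3.4) in terms of the symmetric functions
$$E_\mu:=\frac{(q;q)_{\mu_1}}{w_\mu(q,0)}\,\widetilde H_\mu(X;q,0)\qquad(\mu\vdash n).$$

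**Lemma 3.4.** *For $s\ge1$ and $k\ge1$ we have*
$$e_n\big[X[s]_q\big]=\sum_{\mu\vdash n}{\mu_1+s-1\brack s-1}_qE_\mu,\qquad \Delta'_{e_{k-1}}e_n\big|_{t=0}=q^{\binom k2}\sum_{\mu\vdash n}{\mu_1-1\brack k-1}_qE_\mu .$$

*Proof.* Taking $Y=(1-q^s)(1-t)$ in (M2) gives
$$e_n\big[X[s]_q\big]=\sum_{\mu\vdash n}\frac{\widetilde H_\mu[(1-q^s)(1-t)]}{w_\mu}\,\widetilde H_\mu[X].\tag{3.5}$$
By (M1) we may set $t=0$ term by term. The nonzero cell weights of $\mu$ become $1,q,\dots,q^{\mu_1-1}$. By (M3), the numerator becomes $\widetilde H_\mu[1-q^s]\big|_{t=0}=(q^s;q)_{\mu_1}$. The first identity now follows from (2.1).

When $s=1$, Equation (3.5) is an expansion of $e_n$ whose $\mu$-term specializes to $E_\mu$. Applying $\Delta'_{e_{k-1}}$ before setting $t=0$ multiplies this specialized term by $e_{k-1}(q,\dots,q^{\mu_1-1})$. The second identity follows from (2.1). $\square$

The two sums in Lemma 3.4 are the cases $k=0$ and $k=s$ of a single formula.

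**Theorem 3.5.** *Let $n,s\ge1$ and $0\le k\le\min(n,s)$. We have*
$$\operatorname{grFrob}(V_{n,k,s};q)=q^{\binom k2}\sum_{\mu\vdash n}{\mu_1+s-k-1\brack s-1}_qE_\mu.\tag{3.6}$$
*In particular, $\operatorname{grFrob}(V_{n,k,k};q)=\Delta'_{e_{k-1}}e_n\big|_{t=0}$ for $1\le k\le n$.*

*Proof.* We induct on $k$. The space $V_{n,0,s}$ has as a basis the elements $x_1^{b_1}\cdots x_n^{b_n}\,\theta_1\cdots\theta_n$ with $0\le b_i<s$. Such an element contributes to the trace of $w$ exactly when the exponents are constant on the cycles of $w$. If $w$ has cycle type $\lambda$, its graded trace is therefore
$$\operatorname{sign}(w)\prod_i[s]_{q^{\lambda_i}}=\operatorname{sign}(w)\,p_\lambda\big[[s]_q\big].$$
So $G_{0,s}=e_n[X[s]_q]$, and Lemma 3.4 gives (3.6) for $k=0$.

When $k=s=1$, the space $V_{n,1,1}$ is spanned by an alternating element of degree $0$. So $G_{1,1}=e_n=\sum_\mu E_\mu$, which is (3.6).

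Every remaining case has the form $(k+1,s)$ with $s\ge2$ and $0\le k<\min(n,s)$. By (3.4), induction, and the $q$-Pascal rule (2.2),
$$\begin{aligned}
q^{\,s-k-1}G_{k+1,s}&=q^{\binom k2}\sum_{\mu\vdash n}\left({\mu_1+s-k-1\brack s-1}_q-{\mu_1+s-k-2\brack s-2}_q\right)E_\mu\\
&=q^{\binom k2+s-1}\sum_{\mu\vdash n}{\mu_1+s-k-2\brack s-1}_qE_\mu .
\end{aligned}$$
Since $\binom k2+k=\binom{k+1}2$, dividing by $q^{s-k-1}$ completes the induction.

For the last assertion, put $s=k$ in (3.6) and compare with Lemma 3.4. $\square$

**Example 3.6.** Let $n=3$. We start from $G_{0,1}=G_{1,1}=e_3$ and $G_{0,2}=(1+q^3)e_3+(q+q^2)e_2e_1$. Two applications of (3.4) give
$$G_{1,2}=(1+q)e_2e_1+q^2e_3,\qquad G_{2,2}=G_{1,2}-e_3=s_{21}+q(s_{21}+s_{111})+q^2s_{111}.$$
The latter is the graded Frobenius image of the module generated by the Vandermonde of Example 1.2.

We also recover [RW, Thm. 4.2], as well as the character formula of [HRS, GHRY, HRS2] on which the original proof of (1.1) rests. Let $R_{n,k,s}:=\mathbb Q[\mathbf x_n]/I_{n,k,s}$, so that $R_{n,k}=R_{n,k,k}$. Let $\omega$ be the involution $s_\lambda\mapsto s_{\lambda'}$, and let $\operatorname{rev}_q$ reverse the coefficients of a polynomial in $q$.

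**Corollary 3.7.** *For $n,k,s$ as in Theorem 3.5, the operator $\operatorname{rev}_q\circ\,\omega$ interchanges $\operatorname{grFrob}(V_{n,k,s};q)$ and $\operatorname{grFrob}(R_{n,k,s};q)$. In particular, for $1\le k\le n$,*
$$\operatorname{grFrob}(R_{n,k};q)=(\operatorname{rev}_q\circ\,\omega)\big(\Delta'_{e_{k-1}}e_n\big|_{t=0}\big).$$

*Proof.* By Proposition 3.2, the map $f\mapsto f\odot\delta_{n,k,s}$ is a linear bijection $R_{n,k,s}\to V_{n,k,s}$. It twists the action of $\mathfrak S_n$ by the sign character and sends degree $d$ to degree $\deg\delta_{n,k,s}-d$. Both spaces are nonzero in degree $0$, so both have top degree $\deg\delta_{n,k,s}$. $\square$

## 4. Conclusion

The hypothesis $k\le s$ enters the proof when we show that $x_i^s$ annihilates $\delta_{n,k,s}$. This fails for $s<k$, and the annihilator then needs different generators. For $s=1$ it is a Tanisaki ideal of hook shape [RW, Prop. 4.3]. It would be interesting to adapt the induction of Proposition 3.2 to the range $1<s<k$.

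Rhoades and Wilson also conjectured that closing $V_{n,k,k}$ under polarization and differentiation in a second set of commuting variables gives a module for $\Delta'_{e_{k-1}}e_n$ with $t$ unspecialized [RW, Sec. 6.2]. Our argument does not address this, but it suggests the following problem.

**Problem 4.1.** Find an analogue of Proposition 3.3 for the polarizations of the modules $V_{n,k,s}$.
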